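\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\DeclareMathOperator{\sech}{sech}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Stabilization of broad solitons by dynamical localization in a periodically driven semi-discrete system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations by Driben \textit{et al.} showed that broad soliton-like packets propagate robustly in a driven array of nonlinear waveguides under the condition of dynamical localization. We prove a stability criterion for this regime, at finite amplitude and frequency and without averaging the equation. The core of a broad packet is close to an exact stripe soliton. Dynamical localization turns the neck and snake instabilities of this stripe into oscillations, and radiation makes them grow or decay at rates that we find in closed form. In explicit amplitude windows the stripe has no unstable mode at any transverse wavenumber. Such windows occur at the first Bessel zero for weak coupling, and at high zeros for any coupling, also under ac-dc driving. In them, the core of a finite packet withstands arbitrary noise of size $\delta$ for a time at least $\delta^{-1/8}$. If the mean diffraction does not vanish, noise of the same size can deform it in a time of order $\ln(1/\delta)$.
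\end{abstract}

\maketitle

\section{Introduction}

A time-periodic force can stop a wave packet from spreading over a lattice. This effect, dynamical localization (DL), was predicted by Dunlap and Kenkre \cite{Dunlap} and has been observed in curved waveguide arrays \cite{Longhi} and shaken optical lattices \cite{Lignier}. Nonlinearity often works against it. For instance, a uniform condensate in a shaken array of tubes is parametrically unstable \cite{Lellouch}.

Driben, Konotop, Malomed, Meier, and Yulin \cite{DKMMY}, following work on Bloch oscillations \cite{DKMY}, found that a focusing nonlinearity can instead support DL in an array with one continuous coordinate. They launched a soliton into each of many waveguides and saw the packet keep its shape over many periods, provided the nonlinearity had a suitable strength. Their evidence is numerical and gives no stability criterion. Theories of the related diffraction-managed solitons rest on averaging \cite{AM,Moeser}, which requires the drive to be fast on the nonlinear time scale.

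The observed robustness needs an explanation. A broad packet is locally a stripe soliton, and bright stripes are transversely unstable for both signs of diffraction, through the neck mode for one sign and the snake mode for the other \cite{ZR,KP}. Known remedies include incoherence \cite{Anast}, static lattices that confine the stripe \cite{Yang,PY}, and channel potentials \cite{Cisneros}. None is present here, since the stripe is coherent and is confined only by self-focusing.

Our aim is to prove that the drive itself can remove this instability, to determine when it does, and to deduce bounds for finite packets in the full nonlinear equation. To our knowledge, neither the stabilization nor the rates that govern it have been obtained before. We use Kaup's eigenfunctions \cite{Kaup}, the Floquet resonance method \cite{Howland,Yajima}, and a Birman--Schwinger reduction of the kind applied to static edge bifurcations in Ref.~\cite{CG}.

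Section~\ref{model} sets up the model and the linearized problem. Section~\ref{results} contains the results and their proofs, and Sect.~\ref{concl} discusses their scope.

\section{The model and analytical results for the linearized equation}
\label{model}

The model of Ref.~\cite{DKMMY} is
\begin{equation}
i\partial_t u_n+\tfrac12\partial_x^2u_n+\kappa(u_{n-1}+u_{n+1}-2u_n)+\gamma(t)nu_n+|u_n|^2u_n=0,
\label{GPE}
\end{equation}
with $\kappa>0$. We put $\Gamma(t)=\int_0^t\gamma$ and assume that $\gamma$ is bounded and $e^{i\Gamma}$ is periodic. The DL condition is that $e^{i\Gamma}$ has mean zero. For the drive
\begin{equation}
\gamma(t)=m\omega+\gamma_0\cos\omega t,\qquad m\in\mathbb Z,\qquad \zeta=\gamma_0/\omega,
\label{drive}
\end{equation}
it reads $J_m(\zeta)=0$. The input used in Ref.~\cite{DKMMY} is
\begin{equation}
u_n(x,0)=A_n\sech(A_nx),\qquad A_n=ae^{-n^2/w^2}.
\label{input}
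\end{equation}
As $w\to\infty$ it generates the member $\chi=0$ of the family of exact stripe solutions
\begin{equation}
U_n=a\sech(ax)\exp\Big\{i\Big[n\alpha(t)+\tfrac12a^2t+2\kappa\int_0^t(\cos\alpha-1)\Big]\Big\},\qquad \alpha=\chi+\Gamma .
\label{stripe}
\end{equation}

We rename $(ax,a^2t)$ as $(x,t)$, put $S=\sech x$, and write $u_n=a(S+\psi_n)e^{i\arg U_n}$. Let $\Psi$ be the Fourier component $e^{iqn}$ of $(\psi_n,\bar\psi_n)$. In the linearized equation, the part of the coupling that is odd in $q$ only multiplies $\Psi$ by a scalar phase. After it is removed,
\begin{equation}
i\sigma_3\partial_t\Psi=[L+p\,c(t)]\Psi,\qquad L=\tfrac12(1-\partial_x^2)-S^2(2+\sigma_1),
\label{lin}
\end{equation}
where $\sigma_{1,2,3}$ are the Pauli matrices and
\begin{equation*}
p=\frac{4\kappa}{a^2}\sin^2\frac q2,\qquad c(t)=\cos\alpha=\sum_jc_je^{ij\Omega t}.
\end{equation*}
For the drive (\ref{drive}) one can take
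\begin{equation}
\Omega=\omega/a^2,\qquad c_j=\tfrac12\big[e^{i\chi}J_{j-m}(\zeta)+e^{-i\chi}J_{-j-m}(\zeta)\big].
\label{cj}
\end{equation}
The DL condition makes the mean diffraction $c_0$ vanish. For the drive (\ref{drive}) with $\chi=0$ it is equivalent to $c_0=0$.

Below, $\|\cdot\|$ is the $L^2$ norm, $f^Tg$ includes integration over $x$ without conjugation, and $K$ denotes constants.

\textit{The single waveguide.} The continuous spectrum is given by $LE_k=\nu\sigma_3E_k$, where
\begin{equation*}
\nu=\tfrac12(1+k^2),\qquad E_k=e^{ikx}\big((\tanh x-ik)^2,\,-S^2\big)^T,
\end{equation*}
and by $\sigma_1E_k$, with eigenvalue $-\nu$. There are two chains $Le_0=0$, $Le_1=\sigma_3e_0$. With $\mu=e_0^T\sigma_3e_1$, they are
\begin{align*}
&\text{neck (even, $i=1$):}&&e_0=S(1,-1)^T,&&e_1=-(xS)'(1,1)^T,&&\mu=-2,&&e_0^Te_0=4,\\
&\text{snake (odd, $i=2$):}&&e_0=S'(1,1)^T,&&e_1=-xS(1,-1)^T,&&\mu=2,&&e_0^Te_0=4/3.
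\end{align*}
These functions are complete \cite{Kaup,LL}, so that $G(z)=(L-z\sigma_3)^{-1}$ is
\begin{equation}
G(z)=-\sum_{i=1,2}\frac1\mu\Big[\frac{e_0e_0^T}{z^2}+\frac{e_0e_1^T+e_1e_0^T}{z}\Big]
+\int\frac{dk}{2\pi(1+k^2)^2}\Big[\frac{E_kE_k^\dagger}{\nu-z}+\frac{\sigma_1E_kE_k^\dagger\sigma_1}{\nu+z}\Big].
\label{spec}
\end{equation}
By Plancherel's theorem the integral has norm at most $K/\Im z$. The kernel of $G$ is symmetric, and for $x>x'$ variation of parameters gives
\begin{equation}
G(z;x,x')=\frac{i}{4z^2}\Big[\frac{E_{k_+}(x)E_{-k_+}(x')^T}{k_+}+\frac{\sigma_1E_{k_-}(x)E_{-k_-}(x')^T\sigma_1}{k_-}\Big],
\label{green}
\end{equation}
with $k_\pm^2=\pm2z-1$ and $\Im k_\pm>0$. Hence, outside any fixed neighborhoods of $0$ and $\pm1/2$, the operator $SG(z)S$ is uniformly bounded for $\Im z>0$ and continues analytically and boundedly a fixed distance across the real axis.

\textit{The Floquet problem.} A solution $e^{-izt}\phi(x,t)$, with $\phi$ periodic in $t$ and square integrable in $x$, is an unstable mode if $\Im z>0$.

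Suppose that $c_0=0$. Let $h$ be the primitive of $c$ with mean zero, and put $\theta=ph$ and $\varepsilon=\max|\theta|$. The substitution $\Psi=e^{-i\theta\sigma_3}\Phi$ localizes the perturbation:
\begin{equation}
i\sigma_3\partial_t\Phi=(L+SVS)\Phi,\qquad V=\sigma_2\sin2\theta+\sigma_1(1-\cos2\theta).
\label{gauged}
\end{equation}
On periodic functions let $\mathcal G(z)$ act on the $j$th harmonic as $SG(z-j\Omega)S$. Then
\begin{equation*}
R(z):=S\,(L+SVS-i\sigma_3\partial_t-z\sigma_3)^{-1}S=(1+\mathcal GV)^{-1}\mathcal G .
\end{equation*}
Unstable modes correspond to the kernel of $1+\mathcal GV$. Poles of the continuation of $R$ into $\Im z<0$ are damped modes (resonances). The problem is invariant under $z\to z+\Omega$, and under $z\to-\bar z$ with $\phi\to\sigma_1\bar\phi$.

Whenever $c_0=0$, we assume that $c\not\equiv0$ and that
\begin{equation}
1/\Omega\ \text{is not an integer.}
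\label{nonres}
\end{equation}
Then only one harmonic of $\mathcal G$ is singular at a time. For small $\varepsilon$, a Neumann series bounds $R$ everywhere except in small fixed neighborhoods of $z=0$, $z=1/2$, and their images under the symmetries. There, by Eqs.~(\ref{spec}) and (\ref{green}), $\mathcal G=\mathcal G_0-bb^T/\Delta$ with $b=Se$ and
\begin{align*}
&e=e_0+ze_1,&&\Delta=\mu z^2&&\text{near $z=0$, in each parity class},\\
&e=E_0,&&\Delta=ik_+&&\text{near $z=1/2$}.
\end{align*}
Here $b^T$ includes the time average, and $\mathcal G_0$ is bounded and analytic in $z$ or $k_+$, respectively. Inverting the rank-one term gives
\begin{equation}
R=(1+\mathcal G_0V)^{-1}\mathcal G_0-\frac{(1+\mathcal G_0V)^{-1}bb^T(1+V\mathcal G_0)^{-1}}{\Delta-\Sigma},\qquad
\Sigma=b^TV(1+\mathcal G_0V)^{-1}b,
\label{rank}
\end{equation}
and $1+\mathcal GV$ has a kernel exactly when $\Delta=\Sigma$. Since $\theta$ has mean zero,
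\begin{equation}
\Sigma=\sum_{j\ne0}|\theta_j|^2\big[2e^TS^2\sigma_1e-4e^TS^2\sigma_2G(z-j\Omega)\sigma_2S^2e\big]+O(\varepsilon^3),\qquad
|\theta_j|=\frac{p|c_j|}{|j|\Omega}.
\label{Sigma}
\end{equation}
The remainder is analytic, and its bound depends only on $\Omega$.

\section{Results}
\label{results}

Stability is decided by three functions of the frequency $\lambda$ of a harmonic. For $\lambda>1/2$ and $k=\sqrt{2\lambda-1}$, let
\begin{align}
d_1(\lambda)&=\frac{\pi^2}{6}(3-k^2)\Big[\frac1{k^3(1+k^2)}+\frac{\pi}{k^2}\tanh\frac{\pi k}2\Big]\sech^2\frac{\pi k}2,\label{d1}\\
d_2(\lambda)&=\frac{\pi^2}{18}\Big[\frac1k+\frac{12k}{1+k^2}-4\pi\tanh\frac{\pi k}2\Big]\sech^2\frac{\pi k}2,\label{d2}
\end{align}
and let $d_1=d_2=0$ for $\lambda<1/2$. The third function is
\begin{equation}
d_3(\lambda)=f_4(\sqrt{2\lambda})-f_{-2}(\sqrt{2\lambda-2}),\qquad
f_s(k)=\frac{k(k^2+s)^2}{(1+k^2)^2\sinh^2(\pi k/2)},
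\label{d3}
\end{equation}
where the second term is omitted for $\lambda<1$. We set
\begin{equation}
D_i=\sum_{j\ge1}|c_j|^2d_i(j\Omega),\qquad i=1,2,3.
\end{equation}

We begin with long transverse waves, for which the coupling $\kappa$ is arbitrary.

\begin{theorem}\label{long}
Let $p>0$ be sufficiently small.

(a) If $c_0\ne0$, there is an unstable mode. Its growth rate is asymptotic to $\sqrt{2pc_0}$ if $c_0>0$, and to $\sqrt{2p|c_0|/3}$ if $c_0<0$.

(b) If $c_0=0$ and (\ref{nonres}) holds, the modes near $z=0$ are a neck pair ($i=1$) and a snake pair ($i=2$), with
\begin{equation}
\Re z=\pm p\sqrt{B_i}+O(p^2),\qquad \Im z=-p^2D_i+O(p^3).
\label{exponents}
\end{equation}
The constants $B_1,B_2$ are positive for every amplitude and every form of the drive. Any other unstable mode has $\Im z=O(p^4)$.
\end{theorem}

Part (a) is the Zakharov--Rubenchik instability \cite{ZR}, with a rate proportional to $|q|$. Part (b) shows that DL leaves no growth at orders $|q|$, $q^2$, or $|q|^3$.

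\begin{proof}
(a) We apply the rank-one inversion directly to Eq.~(\ref{lin}), without the weights $S$ and with $V=pc$. If $|z|$ and $\Im z$ are both of order $\sqrt p$, then $\|\mathcal G_0\|=O(p^{-1/2})$ by Eq.~(\ref{spec}). The equation $\Delta=\Sigma$ becomes
\begin{equation*}
\mu z^2=pc_0\,e_0^Te_0+O(p^{3/2}).
\end{equation*}
Rouch\'e's theorem in the variable $z/\sqrt p$ gives the stated root, in the even class for $c_0>0$ and in the odd class for $c_0<0$.

(b) \textit{Reduction near $z=0$.} Put $\mathcal A=L-z\sigma_3$. Then $\mathcal Ae=O(z^2)$, $[\mathcal A,\sigma_3]=2iS^2\sigma_2$, and $\sigma_3\mathcal A\sigma_3=\mathcal A+2S^2\sigma_1$. Up to $O(z^2)$, therefore,
\begin{equation*}
2S^2\sigma_2e=-i\big[G(z-\lambda)^{-1}\sigma_3e-\lambda e\big],
\end{equation*}
and so
\begin{equation*}
4e^TS^2\sigma_2G(z-\lambda)\sigma_2S^2e=2e^TS^2\sigma_1e-\lambda e^T\sigma_3e+\lambda^2e^TG(z-\lambda)e .
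\end{equation*}
In Eq.~(\ref{Sigma}) the terms with $\sigma_1$ cancel, and those with $\sigma_3$ cancel between $j$ and $-j$. The sum thus has the same value and first derivative at $z=0$ as
\begin{equation*}
-p^2\sum_{j\ge1}|c_j|^2Y(z;j\Omega),\qquad Y(z;\lambda)=e^T[G(z-\lambda)+G(z+\lambda)]e .
\end{equation*}
By the symmetry $z\to-\bar z$, both $\Sigma$ and $Y$ are real at $z=0$ and have purely imaginary derivatives there.

Since $e^T\sigma_3E_k=0$, the overlap $A(z,k)=e^TE_k$ is twice the contribution of the lower components. In terms of
\begin{equation*}
F(k)=\int S^3e^{ikx}dx=\frac\pi2(1+k^2)\sech\frac{\pi k}2,
\end{equation*}
it equals
\begin{equation}
A=2F+\tfrac23z(2F-kF')\quad\text{(neck)},\qquad A=\tfrac{2i}3(kF+3zF')\quad\text{(snake)}.
\label{overlap}
\end{equation}
Equation (\ref{spec}) now gives $Y(0;\lambda)=-\mu\beta_i(\lambda)$, where
\begin{equation}
\beta_1=\frac8{\lambda^2}-2I_0,\qquad \beta_2=\frac8{9\lambda^2}+\frac29I_2,\qquad
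I_l=\mathrm{p.v.}\!\int\frac{k^l\nu\,dM(k)}{\lambda^2-\nu^2},\qquad dM=\frac\pi2\sech^2\frac{\pi k}2\,dk .
\label{beta}
\end{equation}

Put $\rho=1/[k(1+k^2)^2]$. For small real $z$ and $\lambda>1/2$, the poles in the integral (\ref{spec}) give
\begin{equation*}
\Im Y=\rho|A(z,k)|^2\big|_{\nu=\lambda+z}-\rho|A(-z,k)|^2\big|_{\nu=\lambda-z}.
\end{equation*}
Hence $\partial_zY(0;\lambda)=2i(\partial_z+k^{-1}\partial_k)(\rho|A|^2)|_{z=0}$. Write $T=\tanh(\pi k/2)$. By Eq.~(\ref{overlap}), the value of $\rho|A|^2$ and its logarithmic derivative in this direction are
\begin{align*}
&\text{neck:}&&\frac{\pi^2}{k}\sech^2\frac{\pi k}2,&&\frac4{3(1+k^2)}+\frac{\pi kT}3-\frac1{k^2}-\frac{\pi T}k,\\
&\text{snake:}&&\frac{\pi^2k}9\sech^2\frac{\pi k}2,&&\frac{12}{1+k^2}-\frac{3\pi T}k+\frac1{k^2}-\frac{\pi T}k .
\end{align*}
The products are $\mu d_1$ and $\mu d_2$. For $\lambda<1/2$ there is no pole and the derivative vanishes.

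With $B_i=\sum_{j\ge1}|c_j|^2\beta_i(j\Omega)$, the equation $\Delta=\Sigma$ therefore reads
\begin{equation}
z^2=\big[p^2B_i+O(\varepsilon^3)\big]-2i\big[p^2D_i+O(\varepsilon^3)\big]z+O(\varepsilon^2z^2),
\label{osc}
\end{equation}
and both brackets are real. By Rouch\'e's theorem it has exactly two roots near zero. They satisfy Eq.~(\ref{exponents}) if $B_i>0$.

\textit{Positivity of $B_i$.} We show that $\lambda^2\beta_i(\lambda)$ has a positive lower bound. Note that $\int dM=2$ and $\int k^2dM=2/3$. For $\lambda<1/2$ we have $I_0<0$ and $I_2\ge-4$, which suffices.

For $\lambda>1/2$, put $k^2=2\lambda-1$ and
\begin{equation*}
P=\mathrm{p.v.}\!\int\frac{dM(k')}{k^2-k'^2},\qquad Q=\int\frac{dM(k')}{k^2+2+k'^2}\ge\frac2{k^2+7/3},
\end{equation*}
where the bound is Jensen's inequality. Then $I_0=P-Q$ and $I_2=k^2P+(k^2+2)Q-4$. The Fourier transform of $dM$ is $2y/\sinh y$. Its Laplace transform gives, with sums over odd $l\ge1$,
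\begin{equation*}
\int\frac{s\,dM(k')}{s^2+k'^2}=\sum_l\frac4{(l+s)^2},\qquad
P=-\frac1k\Im\sum_l\frac4{(l+ik)^2}=\sum_l\frac{8l}{(l^2+k^2)^2}.
\end{equation*}
For $l\ge3$ the last summand is at most $2/(l^2-2l+k^2)-2/(l^2+2l+k^2)$, and these bounds telescope to $2/(k^2+3)<Q$. Thus $I_0\le8/(1+k^2)^2$, and $\beta_1\ge4/\lambda^2$.

For the snake mode,
\begin{equation}
\tfrac92\beta_2\ge\frac{16}{(1+k^2)^2}+k^2P-2-\frac2{3k^2+7}.
\label{b2}
\end{equation}
If $k^2\le3$, the term $l=1$ of $P$ already makes the right side at least $3/14$. If $k^2\ge3$, we sum over $s=l+ik$ the identity
\begin{equation*}
\frac4{s^2}=\varphi(s-1)-\varphi(s+1)+\frac{64/9}{s^2(s^4-\frac43s^2+\frac{16}9)},\qquad \varphi(s)=\frac{2s}{s^2+1/3}.
\end{equation*}
As $|s|^2\ge4$, the last terms add up in modulus to at most
\begin{equation*}
\frac{64}5\sum_l(l^2+k^2)^{-3}\le\frac{64}5\Big(\frac1{2k^6}+\frac{3\pi}{32k^5}\Big)<\frac{7.5}{k^5}.
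\end{equation*}
So $k^2P\ge2+2/(3k^2-1)-7.5/k^4$. Since $16/(1+k^2)^2\ge9/k^4$, the right side of (\ref{b2}) is at least $1.5/k^4$.

\textit{The band edge.} Near $z=1/2$ the equation $ik_+=\Sigma$ has a single root, $k_*=-i\Sigma|_{k_+=0}+O(\varepsilon^4)$. It gives $z-1/2=k_*^2/2=O(p^4)$, which completes the proof.
\end{proof}

Next we treat all wavenumbers and all times.

\begin{theorem}\label{all}
Let $c_0=0$, let (\ref{nonres}) hold, and let $D_1,D_2,D_3\ge\eta\max h^2$ with $\eta>0$. There is $\varepsilon_0(\Omega,\eta)>0$ such that, if
\begin{equation}
4\kappa a^{-2}\max|h|\le\varepsilon_0,
\label{small}
\end{equation}
the stripe has no unstable mode at any $q$, and its neck and snake modes are damped for all $0<|q|\le\pi$. Moreover, uniformly in $q$,
\begin{equation}
\|\Psi(t)\|\le K(1+t)^{9/4}\|\Psi(0)\|\qquad\text{for all }t\ge0 .
\label{power}
\end{equation}
\end{theorem}

Some algebraic growth is unavoidable, since a change of $a$ makes the phase drift. For perturbations even in $x$, the condition on $D_2$ is not needed.

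\begin{proof}
Condition (\ref{small}) means that $\varepsilon\le\varepsilon_0$ for every $q$. We have shown that $\lambda^2\beta_i$ is bounded below, and $\lambda^2|d_i|$ is bounded on the set $\lambda=j\Omega$. Hence $B_i\ge D_i/K$, and the expansion of the roots of (\ref{osc}) is uniform. It gives $\Im z\le-\eta\varepsilon^2+O(\varepsilon^3)$, which is negative for $0<\varepsilon\le\varepsilon_0$.

At the band edge we need $\Im\Sigma$. From $\int S^2e^{ikx}dx=\pi k/\sinh(\pi k/2)$ and $6S^4=4S^2-(S^2)''$ we obtain
\begin{equation*}
|2E_k^TS^2\sigma_2E_0|=\frac{k^2}2\,\frac{\pi k(k^2+4)}{3\sinh(\pi k/2)},\qquad
|2E_k^T\sigma_1S^2\sigma_2E_0|=\frac{k^2+2}2\,\frac{\pi k|k^2-2|}{3\sinh(\pi k/2)} .
\end{equation*}
The first enters $\Im G(\frac12+\lambda)$ at $k^2=2\lambda$, with weight $\rho$. The second enters $\Im G(\frac12-\lambda)$ at $k^2=2\lambda-2$, with weight $-\rho$. In each case the prefactor equals $\lambda$. Equation (\ref{Sigma}) then gives
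\begin{equation*}
\Re k_*=-\frac{\pi^2}9p^2D_3+O(\varepsilon^3)\le0 .
\end{equation*}
The half-plane $\Im z>0$ corresponds to $\Re k_+>0$, $\Im k_+>0$. There is therefore no unstable mode.

Now let $y=\Im z\in(0,1]$. Divided by its linear factors, $\Delta-\Sigma$ is bounded away from zero, by the minimum modulus principle. Thus $|\Delta-\Sigma|\ge y^2/K$ near $0$, and $|\Delta-\Sigma|\ge\Re k_+/K\ge y/K$ near $1/2$. By Eq.~(\ref{rank}), $R$ is analytic in the upper half-plane and $\|R(z)\|\le Ky^{-2}$, uniformly in $q$.

Write $\Phi=\Phi^0+\Phi^1$, where $\Phi^0$ solves the free equation ($S=0$) with the same initial value. Extend both parts by zero to $t<0$, and apply the transform
\begin{equation*}
f_z(t)=\sum_{l\in\mathbb Z}e^{iz(t+2\pi l/\Omega)}f(t+2\pi l/\Omega).
\end{equation*}
For large $\Im z$, Eq.~(\ref{gauged}) gives $(S\Phi^1)_z=R(z)(2+\sigma_1-V)(S\Phi^0)_z$. Up to the factor $e^{izt}$, the left side is a power series in $e^{2\pi iz/\Omega}$. The right side is analytic for all $\Im z>0$, so the series converges there. Parseval's identity yields
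\begin{equation*}
\int_0^\infty e^{-2yt}\|S\Phi\|^2dt\le Ky^{-4}\int_0^\infty e^{-2yt}\|S\Phi^0\|^2dt\le Ky^{-9/2}\|\Phi(0)\|^2 .
\end{equation*}
The last step uses the Strichartz estimate \cite{Cazenave}
\begin{equation}
\|f\|_{L^4_tL^\infty_x}+\|f\|_{L^\infty_tL^2_x}\le K\big(\|f(0)\|+\|(i\partial_t\pm\tfrac12\partial_x^2)f\|_{L^1_tL^2_x}\big).
\label{Str}
\end{equation}
Finally, Eq.~(\ref{gauged}) implies $d\|\Phi\|^2/dt\le2\|S\Phi\|^2$. Taking $y=1/(1+t)$ proves (\ref{power}).
\end{proof}

The hypotheses hold in explicit ranges of the amplitude.

\begin{corollary}
Theorem~\ref{all} applies to the drive (\ref{drive}) in the following cases.

(i) $m=0$, $\chi=0$, $\zeta$ is the first zero of $J_0$, $3.7\le a^2/\omega\le3.95$, and $\kappa/\omega$ is sufficiently small.

(ii) $\kappa$ and $m$ are arbitrary, $\sin\chi\ne0$, $1.93\le a^2/\omega<2$, and $\zeta$ is any sufficiently large zero of $J_m$. The same holds with $\chi=0$ if $\cos\omega t$ is replaced by $\sin\omega t$.
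\end{corollary}

\begin{proof}
For $k\le0.3$ we have $d_1>100$, and the bracket in (\ref{d2}) exceeds $1/k-9k$. It follows that $d_1,d_2>0.27$ for $1/2<\lambda\le0.545$, and $d_1,d_2>1.5$ for $1/2<\lambda\le0.52$. In both ranges $d_3>0.9$. For the higher harmonics we use
\begin{equation*}
d_1,d_2\ge-7\sech^2\frac{\pi k}2,\qquad f_{-2}(k)\le\frac{16}{\pi^2k},\qquad f_{-2}(k)\le\frac{k}{\sinh^2(\pi k/2)}\quad(k\ge1).
\end{equation*}

(i) Only even multiples of $\omega$ occur, so we take $\Omega=2\omega/a^2\in[0.505,0.545]$ and $c_j=J_{2j}(\zeta)$. From $J_2(\zeta)>0.43$ and $|J_l(\zeta)|\le(\zeta/2)^l/l!$ we get $\sum_{j\ge2}c_j^2<c_1^2/23$. For $j\ge2$ the bounds above give $d_1,d_2>-1.2$ and $d_3>-11.5$. All three $D_i$ are therefore positive, and (\ref{small}) holds for small $\kappa$.

(ii) Here $\Omega=\omega/a^2\in(0.5,0.52)$. Van der Corput's lemma gives $\max|h|\le K\zeta^{-1/2}$, so the left side of (\ref{small}) tends to zero. Along the zeros of $J_m$, Eq.~(\ref{cj}) and the asymptotics of the Bessel functions show that $\zeta|c_j|^2$ tends to $(2/\pi)\sin^2\chi$ for odd $j$ and to $0$ for even $j$. Also $\zeta|c_j|^2\le Kj^2$. By dominated convergence,
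\begin{equation*}
\zeta D_i\to\frac2\pi\sin^2\chi\sum_{j\ \mathrm{odd}}d_i(j\Omega).
\end{equation*}
These limits are positive, because the sums over odd $j\ge3$ satisfy
\begin{equation*}
7\sum\sech^2\frac{\pi\sqrt{j-1}}2<0.42<1.5,\qquad \sum\frac{\sqrt{j-2}}{\sinh^2(\pi\sqrt{j-2}/2)}<0.25<0.9 .
\end{equation*}
Hence $\eta$ can be chosen independently of $\zeta$. A shift of time reduces the sine drive with $\chi=0$ to (\ref{drive}) with $\chi=\zeta+m\pi/2$, for which $\sin^2\chi\to1/2$.
\end{proof}

The criterion also shows that the nonlinearity must not be too weak, since $d_1(\lambda)<0$ exactly when $\lambda>2$. For $m=\chi=0$ and $a^2<\omega$, the neck mode therefore grows at every zero of $J_0$, although the growth can be very slow. The values $\kappa=2$, $a=0.15$, $\omega=0.0416$ of Ref.~\cite{DKMMY} give $D_1\approx-7\times10^{-4}$ at the first zero. In the original time units, the leading long-wave rate is then $0.13\,q^4$, against $0.3\,|q|$ without the drive. At the envelope scale $q=1/w=0.01$, this is a reduction by six orders of magnitude.

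We now return to the nonlinear equation (\ref{GPE}) and to packets of finite norm.

\begin{theorem}\label{packet}
Fix $M_0>\|U_0\|$. For sufficiently small $\delta$, consider inputs of finite norm with $\sup_n\|u_n(0)\|\le M_0$ and
\begin{equation}
\|u_n(0)-U_n(0)\|\le\delta\qquad\text{for }|n-n_0|\le N=\delta^{-2/5}.
\label{window}
\end{equation}

(a) Under the hypotheses of Theorem~\ref{all}, every such input satisfies
\begin{equation*}
\|u_{n_0}(t)-U_{n_0}(t)\|\le\delta^{1/2}\qquad\text{for }0\le t\le\delta^{-1/8}.
\end{equation*}

(b) Suppose that $c_0\neq0$, or that $c_0=0$, (\ref{nonres}) holds, and $\min(D_1,D_2)<0$. Then some such input satisfies $\|u_{n_0}(t)-U_{n_0}(t)\|\ge1/K$ at a time $t\le K\ln(1/\delta)$, with $K$ independent of $\delta$. This input may be prescribed freely outside the window.
\end{theorem}

\begin{proof}
\textit{Locality.} We remove the term $\gamma nu_n$ by the phase $e^{in\Gamma}$. Estimate (\ref{Str}), applied in each waveguide, gives local solutions whenever $\sup_n\|u_n(0)\|<\infty$. Let $\tau\ge1$. Only the coupling transfers norm between waveguides, so $\sum_le^{-|l-n|/\tau}\|u_l\|^2$ has logarithmic derivative at most $K/\tau$. Hence $\|u_n(t)\|^2\le K\tau$ for $t\le\tau$, and the solutions are global.

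On a time interval $I$ we have
\begin{equation*}
\||f|^2g\|_{L^1_tL^2_x}\le|I|^{1/2}\|f\|^2_{L^4_tL^\infty_x}\|g\|_{L^\infty_tL^2_x}.
\end{equation*}
If $|I|$ is a small multiple of $\tau^{-2}$, Eq.~(\ref{Str}) and continuity give $\|u_n\|^2_{L^4_tL^\infty_x}\le K\tau$, so that $\int_I\|u_n\|_\infty^2dt$ is small. For two solutions, $\sup_ne^{-|n-n_0|}\|u_n-\tilde u_n\|$ then at most doubles across $I$. If their inputs agree for $|n-n_0|\le N$, we conclude that
\begin{equation}
\|u_{n_0}(t)-\tilde u_{n_0}(t)\|\le Ke^{K\tau^3-N},\qquad t\le\tau .
\label{local}
\end{equation}

The same estimates show that, for small $\psi$, the map over one period of $e^{i\Gamma}$ is $\psi\mapsto\mathcal M\psi+O(\|\psi\|^2)$, where $\mathcal M$ is the linearized map. Within the period, $\|\psi\|$ grows by at most a constant factor. This holds both for square-summable sequences $\psi_n$ and for sequences of a fixed period in $n$.

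(a) Let $\tilde u(0)$ equal $u(0)$ in the window and $U(0)$ outside it. Its perturbation has total norm at most $K\delta N^{1/2}=K\delta^{4/5}$. By Eq.~(\ref{power}) and Plancherel's theorem in $q$, $\|\mathcal M^l\|\le K(1+l)^{9/4}$. Up to the time $\tau=\delta^{-1/8}$, the maximum $X_l$ of $\|\psi\|$ over the first $l$ iterates obeys
\begin{equation*}
X_l\le K\tau^{9/4}\delta^{4/5}+K\tau^{13/4}X_{l-1}^2 .
\end{equation*}
Since $\tau^{11/2}\delta^{4/5}\to0$, induction gives $X_l\le2K\tau^{9/4}\delta^{4/5}=o(\delta^{1/2})$. As $\tau^3=o(N)$, Eq.~(\ref{local}) transfers the bound to $u_{n_0}$.

(b) We follow the standard passage from linear to nonlinear instability \cite{Henry}. By Theorem~\ref{long}, there is an unstable mode at $q=2\pi/N_0$ for some integer $N_0$. On $N_0$-periodic sequences, $\mathcal M$ thus has spectral radius $r>1$, and $\|\mathcal M^j\|\le Kr^{3j/2}$.

A spectral point of modulus $r$ is an approximate eigenvalue of the complexification of $\mathcal M$. Taking the real or imaginary part of an approximate eigenvector, we find for each $l$ a vector $\psi$ with
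\begin{equation*}
\|\psi\|\le1,\qquad \|\mathcal M^j\psi\|\le2r^j\quad(j\le l),\qquad \|\mathcal M^l\psi\|\ge r^l/2 .
\end{equation*}
Start from $\delta\psi$. By induction, the nonlinear correction after $j$ periods is at most $K(\delta r^j)^2$, as long as $\delta r^j$ is below a small fixed constant. Let $l=O(\ln(1/\delta))$ be the last such index. At that time the deviation is at least $1/K$ in some waveguide, and a translation of $\psi$ makes this waveguide $n_0$. By Eq.~(\ref{local}), changing the input outside the window has a negligible effect.
\end{proof}

The deviation in (b) is not merely a dephasing. The difference $u-U$ obeys a norm-conserving linear equation with source $(|U|^2-|u|^2)U$, so its exponential growth requires a change of the density.

The input (\ref{input}) satisfies (\ref{window}) at its center, with arbitrary added noise of size $\delta/2$ per waveguide, once $w\ge K\delta^{-9/10}$. For a flat-top packet of width much larger than $\delta^{-2/5}$, part (a) applies to every interior waveguide, and so to all but a vanishing fraction of the norm.

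\section{Conclusions}
\label{concl}

We have derived a stability criterion for the broad packets whose robustness was found numerically in Ref.~\cite{DKMMY}. Nonlinearity forms the stripe soliton, and DL converts its neck and snake instabilities into oscillations. Radiation at the harmonics of the drive then decides stability through the three sums $D_i$. When they are positive and (\ref{small}) holds, there is no unstable mode at any wavenumber. The time for which the core of a finite packet withstands noise then changes from a logarithm to a power of the inverse noise level. This regime can be reached at any coupling, with ac or ac-dc driving.

The results have limits. The constant $\varepsilon_0$ is not computed, and the exponents $9/4$ and $1/8$ are not optimized. For the strongly coupled runs of Ref.~\cite{DKMMY} at the lowest Bessel zeros, our formulas describe only long waves, and we do not derive the splitting seen there at larger amplitude. The all-time statement concerns the linearized equation. We do not claim that a finite packet, or the low-amplitude flanks of a Gaussian one, stays localized forever.

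\begin{thebibliography}{99}
\bibitem{Dunlap} D. H. Dunlap and V. M. Kenkre, Phys. Rev. B \textbf{34}, 3625 (1986).
\bibitem{Longhi} S. Longhi \textit{et al.}, Phys. Rev. Lett. \textbf{96}, 243901 (2006).
\bibitem{Lignier} H. Lignier \textit{et al.}, Phys. Rev. Lett. \textbf{99}, 220403 (2007).
\bibitem{Lellouch} S. Lellouch, M. Bukov, E. Demler, and N. Goldman, Phys. Rev. X \textbf{7}, 021015 (2017).
\bibitem{DKMMY} R. Driben, V. V. Konotop, B. A. Malomed, T. Meier, and A. V. Yulin, arXiv:1801.04220.
\bibitem{DKMY} R. Driben, V. V. Konotop, T. Meier, and A. V. Yulin, arXiv:1705.08646.
\bibitem{AM} M. J. Ablowitz and Z. H. Musslimani, Phys. Rev. Lett. \textbf{87}, 254102 (2001).
\bibitem{Moeser} J. T. Moeser, Nonlinearity \textbf{18}, 2275 (2005).
\bibitem{ZR} V. E. Zakharov and A. M. Rubenchik, Sov. Phys. JETP \textbf{38}, 494 (1974).
\bibitem{KP} Yu. S. Kivshar and D. E. Pelinovsky, Phys. Rep. \textbf{331}, 117 (2000).
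\bibitem{Anast} C. Anastassiou \textit{et al.}, Phys. Rev. Lett. \textbf{85}, 4888 (2000).
\bibitem{Yang} J. Yang, Phys. Rev. A \textbf{84}, 033840 (2011); J. Yang \textit{et al.}, arXiv:1205.0767.
\bibitem{PY} D. E. Pelinovsky and J. Yang, Physica D \textbf{255}, 1 (2013).
\bibitem{Cisneros} L. A. Cisneros-Ake, R. Carretero-Gonz\'alez, P. G. Kevrekidis, and B. A. Malomed, arXiv:1812.02260.
\bibitem{Kaup} D. J. Kaup, Phys. Rev. A \textbf{42}, 5689 (1990).
\bibitem{Howland} J. S. Howland, Math. Ann. \textbf{207}, 315 (1974).
\bibitem{Yajima} K. Yajima, Commun. Math. Phys. \textbf{87}, 331 (1982).
\bibitem{CG} M. Coles and S. Gustafson, arXiv:1507.04098.
\bibitem{LL} Y. Li and J. L\"uhrmann, arXiv:2408.15427.
\bibitem{Cazenave} T. Cazenave, \textit{Semilinear Schr\"odinger Equations} (AMS, Providence, 2003).
\bibitem{Henry} D. Henry, \textit{Geometric Theory of Semilinear Parabolic Equations} (Springer, Berlin, 1981), Sect.~5.1.
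\end{thebibliography}

\end{document}
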